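\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{alg}{Algorithm}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
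\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\title[Listing local isomorphism classes of lattices]{Listing local isomorphism classes of lattices over orders with polynomial delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the local isomorphism classes, or genera, of lattices of any rank over any order in a semisimple $\Q$-algebra by a tree of matrix problems over finite fields.
This gives a Las Vegas algorithm which, given the primes where the order is not maximal, lists the classes with polynomial delay.
In contrast, unless $\mathrm{P}=\mathrm{NP}$, the classes of fractional ideals with a prescribed multiplicator ring cannot be listed in time polynomial in the sizes of the input and the output.
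\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be an order in an \'etale $\Q$-algebra $K$.
Fractional $R$-ideals whose completions at every prime are isomorphic are called \emph{locally isomorphic}.
The resulting classes are the \emph{genera}, or the \emph{weak equivalence classes} of \cite{DTZ}.
They form a finite monoid $W(R)$, and we write $\bar W(R)$ for the subset of classes of ideals $I$ with multiplicator ring $(I:I)=R$.
Together with the Picard groups of the overorders, $W(R)$ determines the ideal classes of $R$; see \cite{MarICM}.

The methods of \cite{DTZ} and \cite{MarICM} find $W(R)$ by running through all submodules of certain finite modules.
The best method known to us is due to Marseglia \cite{Mar}.
Suppose that $\p$ is the only non-invertible maximal ideal of $R$.
Put $T=(\p:\p)$, and let $J_1,\dots,J_n$ represent $\bar W(T)$.
The Main Theorem of \cite{Mar} is a bijection
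\begin{equation}\label{eq:old}
\bar W(R)\longleftrightarrow\bigsqcup_{i=1}^n \cV_i/U,
\end{equation}
where $\cV_i$ is an explicit set of subspaces of $J_i/\p J_i$, on which $U=T_\p^\times/R_\p^\times$ acts freely.
The associated algorithm visits all of $\cV_i$.
It therefore handles at least $|U|$ subspaces for each class, a number that can be exponential in the size of the input.
It also has to compute all the $J_i$, even if most of the $\cV_i$ are empty.

In this paper we give a classification from which each class can be obtained in polynomial time.
It requires neither commutativity nor rank one.
For an order $R$ in a semisimple $\Q$-algebra $K$ and a finitely generated $K$-module $V$, let $W(R,V)$ be the set of genera of $R$-lattices in $V$.
Let $W_p(R,V)$ be the set of their classes up to isomorphism after completion at the prime $p$.
In the setting above, $W(R)=W(R,K)$.
We say that a set is listed with \emph{polynomial delay} if the waiting time for each new element is polynomial in the size of the input.
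Our algorithms are of Las Vegas type; see Definition~\ref{df:delay}.

\begin{mainthm}
Let $R$ be an order in a semisimple $\Q$-algebra $K$, let $V$ be a finitely generated $K$-module, and let $p$ be a prime.
\begin{enumerate}[(i)]
\item The set $W_p(R,V)$ is in bijection with the leaves of a rooted tree whose depth is polynomial in the size of $(R,V,p)$.
If a vertex has several children, they are indexed by distinct orbits of one of the following actions, where $F$ is a finite field of characteristic $p$:
\begin{enumerate}
\item[\textup{(A)}] $\GL_a(F_1)\times\GL_b(F_2)$ acting on $\Mat_{a\times b}(F)$ by $x\mapsto g_1xg_2^{-1}$, where $F_1$ and $F_2$ are subfields that generate $F$;
\item[\textup{(B)}] $\GL_a(F)$ acting on $\Mat_a(F)$ by $x\mapsto gx\sigma(g)^{-1}$, where $\sigma\in\Aut(F)$.
\end{enumerate}
\item The set $W_p(R,V)$ can be listed with polynomial delay.
So can $W(R,V)$, given a finite set of primes outside of which $R$ is maximal.
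\end{enumerate}
\end{mainthm}

In particular, given those primes, $W(R)$ and its subset $\bar W(R)$ can be computed with polynomially many operations for each element of $W(R)$.
In view of \eqref{eq:old}, one would like to list $\bar W(R)$ alone just as efficiently.
Our second result is that this is impossible unless $\mathrm{NP}=\mathrm{ZPP}$, already under the hypothesis of \eqref{eq:old}.

\begin{thm}\label{thm:hard}
Fix a prime $p$.
Consider the orders $R$ with $p^2\Z^n\subseteq R\subseteq\Z^n$, for varying $n$, that have exactly one non-invertible maximal ideal.
For these orders, deciding whether $|\bar W(R)|>2$ is $\mathrm{NP}$-complete.
Hence no deterministic algorithm computes $\bar W(R)$ in time polynomial in $|\bar W(R)|$ and the size of $R$, unless $\mathrm{P}=\mathrm{NP}$.
No Las Vegas algorithm does so, unless $\mathrm{NP}=\mathrm{ZPP}$.
\end{thm}

Several ingredients are known.
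Describing lattices by finite modules is classical; see \cite{GR}.
The tree is a version over finite rings of Belitskii's reduction, as presented in \cite{Ser}.
We sample orbits by the method of Dixon and Wilf \cite{DW}, with weights like those in Hua's count of quiver representations \cite{Hua}.
We turn sampling into listing as in Goldberg \cite{Gol}, and we detect repetitions with the canonical forms of Qiao and Sun \cite{QS}.
The main difficulty is problem (A), which is wild in general.
Our sampler for it needs a superpolynomial precomputation.
We show that enough orbits can be found beforehand to hide its cost.

Section~\ref{sec:prelim} fixes the notation and the model of computation.
Section~\ref{sec:split} passes from lattices to finite modules, and Section~\ref{sec:linalg} constructs the tree.
Problems (A) and (B) are solved in Section~\ref{sec:elem}, and the algorithms are assembled in Section~\ref{sec:alg}.
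Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.
Section~\ref{sec:comp} compares our algorithm with earlier ones, and Section~\ref{sec:ex} gives examples and applications.

\section{Preliminaries and notation}\label{sec:prelim}
Orders are $\Z$-orders and modules are left modules.
An \emph{$R$-lattice} in $V$ is a finitely generated $R$-submodule that spans $V$ over $\Q$.
A subscript $p$ denotes the tensor product with $\Z_p$.
If $\cO_p$ is a maximal order, then $\cO_p$-lattices are projective, and any two of them in $V_p$ are isomorphic \cite[Thms.~18.10 and~21.4]{Rei}.

Orders and finite rings are given by structure constants, and modules by the matrices of the action.
Integers are written in binary, and we work on a random access machine.
Linear algebra over $\Z$ and in finite abelian groups takes polynomial time.
We also use Las Vegas polynomial time algorithms for the following tasks.
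\begin{itemize}
\item Factoring polynomials over finite fields \cite{Ber}.
\item For a finite $\F_p$-algebra, computing the radical, an isomorphism of the quotient by the radical with a product of matrix algebras over fields, and a composition series of a given module \cite{Ron}.
\item Enlarging an order, by an index that is a power of a given prime $p$, to an order that is maximal at $p$ \cite{IR}.
\item Computing a canonical form for a tuple of square matrices over $\F_p$ under simultaneous conjugation \cite{QS}.
\end{itemize}
Here a \emph{canonical form} is a string which is the same for two objects if and only if they are equivalent.

\begin{df}\label{df:delay}
Consider a randomized algorithm with an input of size $s$ and a parameter $\lambda\ge1$.
\emph{Polynomial} means bounded by a fixed polynomial in $s+\lambda$.
\emph{With high probability} means with probability at least $1-2^{-\lambda}$.
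The algorithm \emph{lists} a set of classes \emph{with polynomial delay} if:
\begin{itemize}
\item it halts almost surely, and whenever it halts it has output exactly one representative of each class;
\item with high probability, the times before the first output, between consecutive outputs and after the last output are all polynomial.
\end{itemize}
\end{df}

The logarithm of the size of each set that we list is polynomial.
So, after increasing $\lambda$ by a polynomial, a union bound lets us assume that all calls to subroutines meet their time bounds simultaneously.
The next lemma collects standard devices; compare \cite{Gol}.

\begin{lemma}\label{lem:list}
\leavevmode
\begin{enumerate}[(i)]
\item If a rooted tree has polynomial depth, its vertices have polynomial size, and the children of each vertex can be listed with polynomial delay, then so can the leaves.
\end{enumerate}
Now let $\cX$ be a non-empty set of classes with a canonical form computable in polynomial time.
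Each of the following conditions implies that $\cX$ can be listed with polynomial delay.
\begin{enumerate}[(i),resume]
\item Some algorithm produces representatives of all classes, possibly with repetitions, and halts.
For some polynomial $Q$, with high probability it meets $t$ distinct classes within $tQ$ steps for every $t\le|\cX|$, and halts within $|\cX|Q$ steps.
\item There is an integer $H\ge1$ with the following two properties.
In polynomial time we can draw a class so that each one has probability at most $1/H$.
After a precomputation of $H$ times polynomially many steps, we know $|\cX|$ and can draw a uniformly random class in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use depth first search.

For (ii), store the canonical forms met so far in a prefix tree, and put the new classes in a queue.
Release one class from the queue after every $Q$ steps of the given algorithm, and empty the queue when it halts.
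With high probability the queue is never empty when a release is due, until all classes have been released.

For (iii), use the first sampler until $\lceil H/2\rceil$ classes have been seen.
Then do the precomputation, and use the uniform sampler until $|\cX|$ classes have been seen.
In the first phase, and in the second as long as at most half of the classes have been seen, each draw is new with probability at least $1/2$.
After that, $|\cX|(\ln|\cX|+\lambda)$ draws find all classes with high probability.
The precomputation costs polynomially many steps for each class of the first phase.
So (ii) applies.
\end{proof}

\section{Splitting the computation}\label{sec:split}
Let $\cS$ be a finite set of primes.
Fix an order $\cO\supseteq R$ that is maximal at each prime in $\cS$, and an $\cO$-lattice $L$ in $V$.
For $p\in\cS$, put $e=\max\{1,v_p([\cO:R])\}$, so that $p^e\cO_p\subseteq R_p$.
Set
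\[ M=L/p^eL,\qquad E=\End_\cO(M). \]
For an $R$-submodule $N$ of $M$, let $I_N$ be its preimage in $L$.

\begin{prop}\label{prop:finite}
The map $N\mapsto I_N$ induces a bijection from the set of $E^\times$-orbits of $R$-submodules $N\subseteq M$ with $\cO N=M$ onto $W_p(R,V)$.
If $R$ is maximal outside $\cS$, then $(I^{(p)})_{p\in\cS}\mapsto\bigcap_p I^{(p)}$, applied to representatives of this form, induces a bijection $\prod_{p\in\cS}W_p(R,V)\to W(R,V)$.
\end{prop}
\begin{proof}
Let $I$ be an $R$-lattice in $V$.
Since $\cO_pI_p\simeq L_p$, the module $I_p$ is isomorphic to some $I'\subseteq L_p$ with $\cO_pI'=L_p$.
Then $p^eL_p=p^e\cO_pI'\subseteq I'$.
So $I'=(I_N)_p$ for some $N$ with $\cO N=M$.

If $\cO N=\cO N'=M$, then $(I_N)_p$ and $(I_{N'})_p$ generate $L_p$ over $\cO_p$, by Nakayama's lemma.
An isomorphism between them extends to a $K_p$-automorphism of $V_p$, which must preserve $L_p$.
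It thus induces a unit of $E$ that maps $N$ to $N'$.
Conversely, a unit of $E$ lifts to an endomorphism of the projective module $L_p$, and the lift is bijective by Nakayama's lemma.

For the last statement, the intersection agrees with $I^{(p)}$ at each $p\in\cS$, and there is only one local class at every other prime.
\end{proof}

Write $|M|=p^r$ and let $P=(R/p^eR)^r$.

\begin{lemma}\label{lem:image}
Let $M'$ be a quotient of $M$ by a submodule that is stable under $R$ and $E$.
Taking images induces a bijection from the orbits of $E^\times\times\Aut_R(P)$ on $\Hom_R(P,M')$ onto the $E^\times$-orbits of $R$-submodules of $M'$.
\end{lemma}
\begin{proof}
Every submodule $N$ is generated by $r$ elements.
Let $P_0\to N$ be a projective cover over the finite ring $R/p^eR$.
Any two surjections $P\to N$ factor through split surjections $P\to P_0$.
The kernels of the latter are isomorphic by the Krull--Schmidt theorem.
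So the two surjections differ by an automorphism of $P$.
\end{proof}

The submodules with $\cO N\neq M$ may be far more numerous than the others, so we cannot simply discard them at the end.
Instead we impose the condition in stages.
Let $S_1\oplus\dots\oplus S_c$ be the isotypic decomposition of the largest semisimple quotient of the $\cO$-module $M$.
Put
\[ M_i=S_1\oplus\dots\oplus S_i\quad(0\le i\le c),\qquad M_{c+1}=M. \]
Each $M_i$ is a quotient as in Lemma~\ref{lem:image}.
The map $E^\times\to\Aut_\cO(M_i)$ is surjective, because $M$ is projective over $\cO/p^e\cO$.

Let $\cX_i$ be the set of $E^\times$-orbits of $R$-submodules $N$ of $M_i$, and let $\cY_i$ be the subset where $\cO N=M_i$.
For $y\in\cY_{i-1}$, let $\cX_i(y)$ and $\cY_i(y)$ be the fibres over $y$ of the projections from $\cX_i$ and $\cY_i$.
They are non-empty, as one sees by taking a full preimage.
Nakayama's lemma gives $\cY_{c+1}(y)=\cX_{c+1}(y)$.

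\begin{lemma}\label{lem:retract}
Let $1\le i\le c$ and $y\in\cY_{i-1}$.
There is a surjection $\rho:\cX_i(y)\to\cY_i(y)$ whose fibres have at most $r+1$ elements.
Both $\rho$ and a canonical form for $\cX_i$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
The elements of $\cX_i$ are isomorphism classes of pairs $(N,M_i)$.
Here a pair is a finite $\cO$-module with an $R$-submodule, and morphisms are $\cO$-linear maps that respect the submodules.
Pairs satisfy the Krull--Schmidt theorem, since their endomorphism rings are finite and their idempotents split.

If $N$ lies over $y$, then $\cO N$ contains $S_1\oplus\dots\oplus S_{i-1}$.
So $\cO N$ has an $\cO$-complement $S'\subseteq S_i$ in $M_i$.
Put $\rho(N)=N\oplus S'$.
We have
\[ (N,M_i)=(N,\cO N)\oplus(0,S'),\qquad(\rho(N),M_i)=(N,\cO N)\oplus(S',S'), \]
and $S'$ is determined up to isomorphism by its length.
Hence $\rho$ is well defined on classes, and it is the identity on $\cY_i(y)$.
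By cancellation, the class of $N$ is determined by that of $\rho(N)$ and the length of $S'$, which is at most $r$.

For the canonical form, consider the following endomorphisms of the $\F_p$-vector space $N\oplus M_i$: the projection onto $N$, the inclusion of $N$ into $M_i$, and the elements of a fixed $\Z$-basis of $\cO$ acting on $M_i$.
Each is extended by zero.
Two such tuples are conjugate exactly when the pairs are isomorphic, so \cite{QS} applies.
\end{proof}

\section{Local isomorphism classes using linear algebra over finite fields}\label{sec:linalg}
\begin{df}
A \emph{bimodule problem} is a triple $\cB=(\Lambda,B,\partial)$.
Here $\Lambda$ is a ring whose order is a power of $p$, $B$ is a finite $\Lambda$-bimodule, and $\partial:\Lambda\to B$ is an additive map with $\partial(uv)=u\partial(v)+\partial(u)v$.
The \emph{orbits of $\cB$} are those of the action of $\Lambda^\times$ on $B$ given by
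\[ u*x=(ux+\partial u)u^{-1}. \]
\end{df}

The orbits in Lemma~\ref{lem:image} for $M'=M_i$ are those of
\[ \cB_i=\bigl(E\times\End_R(P),\ \Hom_R(P,M_i),\ 0\bigr), \]
where the first factor acts on the left and the second on the right.

For $x\in B$, the map $\partial_x(u)=\partial u+ux-xu$ is again a derivation, and
\begin{equation}\label{eq:shift}
u*(x+y)=x+(uy+\partial_xu)u^{-1}.
\end{equation}
Given a sub-bimodule $B'\subseteq B$, the set $\Lambda_x=\partial_x^{-1}(B')$ is a subring of $\Lambda$.
We obtain two bimodule problems
\[ \cB/B'=(\Lambda,\ B/B',\ \partial\bmod B'),\qquad\cB_x=(\Lambda_x,\ B',\ \partial_x). \]

\begin{lemma}\label{lem:fibre}
The map $y\mapsto x+y$ induces a bijection from the orbits of $\cB_x$ onto the orbits of $\cB$ that lie over the orbit of $x+B'$ in $\cB/B'$.
\end{lemma}
\begin{proof}
The latter correspond to the orbits on the coset $x+B'$ of the stabilizer of this coset.
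By \eqref{eq:shift}, the stabilizer is $\Lambda^\times\cap\Lambda_x$, which equals $\Lambda_x^\times$ because the rings are finite.
Again by \eqref{eq:shift}, it acts as in $\cB_x$.
\end{proof}

\begin{prop}\label{prop:simple}
Assume that $B$ is a simple bimodule.
Then either $\cB$ has a single orbit, or there is an affine bijection from $B$ to a space of matrices that identifies the orbits of $\cB$ with those of an action of type \textup{(A)} or \textup{(B)}.
The case and the bijection can be found in polynomial time.
\end{prop}
\begin{proof}
Let $J$ be the radical of $\Lambda$.
It is nilpotent, so $JB=BJ=0$.
Hence $\partial(uj)=u\partial(j)$ and $\partial(ju)=\partial(j)u$ for $j\in J$, and $\partial(J)$ is a sub-bimodule.
If $\partial(J)=B$, there is a single orbit, since $(1+j)*0=\partial j$.

Otherwise $\partial(J)=0$, and $\partial$ descends to the separable $\F_p$-algebra $\Lambda/J$.
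Derivations of a separable algebra are inner, so $\partial_{x_0}=0$ for some $x_0\in B$.
By \eqref{eq:shift}, translation by $x_0$ turns the action into $y\mapsto uyu^{-1}$.
Note that $\Lambda^\times$ maps onto $(\Lambda/J)^\times$.

The ring $\Lambda/J$ acts on the left through one simple factor $\Mat_a(F_1)$, and on the right through one simple factor $\Mat_b(F_2)$.
By Morita equivalence, $B\simeq\Mat_{a\times b}(F)$, where $F$ is a simple module over $F_1\otimes_{\F_p}F_2$.
That is, $F$ is a field generated by images of $F_1$ and $F_2$.
If the two factors are different, we get (A).
If they coincide, both embeddings of $F_1=F_2$ in $F$ are isomorphisms.
They differ by an automorphism $\sigma$, and we get (B).

Since $p\in J$, the radical and the matrix units are provided by \cite{Ron}.
The remaining steps are linear algebra.
\end{proof}

\begin{proof}[Proof of Part~\textup{(i)} of the Main Theorem]
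We attach a tree to a bimodule problem $\cB$ recursively.
If $B=0$, the tree is a single vertex.
Otherwise choose a maximal sub-bimodule $B'$.
The root gets one child for each orbit of $\cB/B'$.
Below the child represented by $x\in B$ we attach the tree of $\cB_x$.
The depth is at most $\log_p|B|$.
The leaves correspond to the orbits of $\cB$ by Lemma~\ref{lem:fibre}, and the children of each vertex are described by Proposition~\ref{prop:simple}.

Take $\cB=\cB_{c+1}$, and keep only the paths from the root to the leaves in $\cY_{c+1}$.
Proposition~\ref{prop:finite} and Lemma~\ref{lem:image} complete the proof.
\end{proof}

\section{The two matrix problems}\label{sec:elem}
We begin with (B), where the classification is classical \cite{Jac}.

\begin{prop}\label{prop:B}
The orbits of an action of type \textup{(B)} can be listed with polynomial delay.
\end{prop}
\begin{proof}
Let $k$ be the fixed field of $\sigma$ and $n=[F:k]$.
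The orbits are the isomorphism classes of $\sigma$-semilinear endomorphisms $\phi$ of $F^a$.
By Fitting's lemma, $\phi$ is the direct sum of a nilpotent part and a bijective part.
The nilpotent part has a Jordan basis and is classified by the sizes of its blocks.

Let $d\in k[t]$ be monic with $d(0)\ne0$.
Put $D=k[t]/(d)$ and $D_F=F[t]/(d)$.
We first show how to find $y\in D_F^\times$ whose norm $\Nm(y)=y\sigma(y)\cdots\sigma^{n-1}(y)$ is $t$.
After factoring $d$, we may assume that $D$ is local, with residue field $k'$.
The norm $(F\otimes_kk')^\times\to k'^\times$ is surjective.
So, for a random unit $z$, the element $t/\Nm(z)$ is an $n$-th power $\beta^n$ in $k'$ with probability at least $1/n$.
In that case $\beta z$ is a solution modulo the maximal ideal.
Since the trace is surjective, it lifts along the powers of the maximal ideal by solving linear equations.

We have $\End_D(D_F)=\bigoplus_{j<n}D_F\sigma^j$.
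Hence $\tau\mapsto y\sigma$ defines an isomorphism
\[ F[\tau;\sigma]/(d(\tau^n))\simeq\End_D(D_F)\simeq\Mat_n(D). \]
By Morita equivalence, the modules over this ring are the spaces $F\otimes_kD'$, where $D'$ is a $D$-module and $\tau^n$ acts as $t$.
Every bijective $\phi$ is such a module for some $d$.
It is therefore classified by the invariant factors of $\phi^n$, and these lie in $k[t]$.
The map $y\sigma$ on $D_F$ realizes the single invariant factor $d$.

Thus the orbits correspond to the chains $d_1\mid\dots\mid d_a$ of monic polynomials in $k[t]$ with total degree $a$.
An entry $t^ld$ with $d(0)\neq0$ contributes a nilpotent block of size $l$ and the map $y\sigma$ on $D_F$.
Put $d_0=1$.
The quotients $h_i=d_i/d_{i-1}$ are arbitrary monic polynomials with $\sum_i(a+1-i)\deg h_i=a$.
We list the possible degrees, which correspond to the partitions of $a$, and then the coefficients.
\end{proof}

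Now consider (A).
Put $k=F_1\cap F_2=\F_q$ and $n_i=[F_i:k]$, so that $F=F_1\otimes_kF_2$.
Let $V_1=F_1^a$ and $V_2=F_2^b$.
Using the trace form of $F_2/k$, we identify the action with that of
\[ G=\GL_{F_1}(V_1)\times\GL_{F_2}(V_2)\quad\text{on}\quad X=\Hom_k(V_2,V_1). \]
Set $\Pi=\binom{n_1+a}{a}\binom{n_2+b}{b}$.

\begin{lemma}\label{lem:sample}
After a precomputation of $\Pi^2$ times polynomially many steps, we know the number of orbits of $G$ on $X$ and can draw a uniformly random orbit in polynomial time.
\end{lemma}
\begin{proof}
For $g\in G$, let $X^g$ be its fixed space and $C_G(g)$ its centralizer, and put $w(g)=|X^g|/|C_G(g)|$.
For every orbit $\omega$, Burnside's lemma gives
\[ \sum_{[g]}\frac{|X^g\cap\omega|}{|C_G(g)|}=1, \]
where the sum runs over the conjugacy classes.
So the number of orbits is $\sum_{[g]}w(g)$.
Moreover, if we draw $[g]$ with probability proportional to $w(g)$, and then a uniform element of $X^g$, the orbit of this element is uniform \cite{DW}.
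It remains to compute the sum and to draw $[g]$.

Let $t$ act on $V_i$ by $g_i$.
Then $X^g=\Hom_{k[t]}(V_2,V_1)$.
Hence $w(g)$ is a product of contributions $w_f$ of the $f$-primary parts, where $f\ne t$ runs over the monic irreducible polynomials in $k[t]$.
Let $f$ have degree $m$, and put $r_i=\gcd(m,n_i)$ and $q_i=q^{mn_i/r_i}$.
Over $F_i$, the polynomial $f$ has $r_i$ irreducible factors $f_{ih}$, which we number lexicographically.
Their residue fields have $q_i$ elements.

The $f$-primary part of $[g]$ is described by a decreasing sequence of vectors $c_1\ge c_2\ge\cdots$, which is eventually zero.
Here $c_j(i,h)$ is the number of summands $F_i[t]/(f_{ih}^l)$ of $V_i$ with $l\ge j$.
Write $|c|_i=\sum_hc(i,h)$.
The dimensions of the $f$-primary parts over $F_1$ and $F_2$ form the pair $\sum_j\delta(c_j)$, where
\[ \delta(c)=(m|c|_1/r_1,\ m|c|_2/r_2). \]
As a $k[t]$-module, $F_i[t]/(f_{ih}^l)$ is the sum of $n_i/r_i$ copies of $k[t]/(f^l)$.
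The formulas for the numbers of homomorphisms and automorphisms of finite modules over a discrete valuation ring \cite[Ch.~II, \S1]{Mac} now give $w_f=\prod_j\gamma_m(c_j,c_{j+1})$, with
\[ \gamma_m(c,c')=q^{mn_1n_2|c|_1|c|_2/(r_1r_2)}\prod_{i,h}\Bigl(q_i^{c(i,h)^2}\prod_{l=1}^{c(i,h)-c'(i,h)}(1-q_i^{-l})\Bigr)^{-1}. \]

For a pair $\alpha\le(a,b)$, let $z_m(c,\alpha)$ be the total weight of the sequences with $c_1=c$ and dimensions $\alpha$.
Then $z_m(0,0)=1$, and $z_m(0,\alpha)=0$ for $\alpha\ne0$.
For $c\neq0$ we have
\begin{equation}\label{eq:rec}
z_m(c,\alpha)=\sum_{c'\le c}\gamma_m(c,c')\,z_m(c',\alpha-\delta(c)).
\end{equation}
Only vectors with $|c|_1\le a$ and $|c|_2\le b$ occur, and there are at most $\Pi$ of them.
Only degrees $m\le\max\{n_1a,n_2b\}$ occur.
The values lie in $|G|^{-1}\Z$ and are at most $|X|$, so they have polynomial size.
We can therefore tabulate them, with all partial sums of \eqref{eq:rec}, in the stated time.

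Put $Z_m=\sum_{c\ne0,\alpha}z_m(c,\alpha)\,y_1^{\alpha_1}y_2^{\alpha_2}$.
Let $\pi_m$ be the number of polynomials $f$ of degree $m$, which is given by Gauss's formula.
The number of orbits is the coefficient of $y_1^ay_2^b$ in
\[ \prod_m(1+Z_m)^{\pi_m}=\prod_m\sum_{u\ge0}\binom{\pi_m}{u}Z_m^u. \]
We compute it with polynomials truncated at bidegree $(a,b)$, so only $u\le a+b$ matters.

To draw $[g]$, we retrace this computation, choosing at each sum a term with probability proportional to its value.
Each choice is a binary search in a stored list of partial sums, and there are polynomially many choices.
For each $m$ this yields a number $u$ and $u$ non-zero sequences.
We assign them to a uniformly random $u$-tuple of distinct polynomials $f$ of degree $m$, found by rejection sampling.
Each assignment of sequences to polynomials arises from $u!$ orderings, and there are $u!\binom{\pi_m}{u}$ tuples.
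So $[g]$ is obtained with probability proportional to $w(g)$.
\end{proof}

\begin{prop}\label{prop:A}
The orbits of an action of type \textup{(A)} can be listed with polynomial delay.
\end{prop}
\begin{proof}
The $\GL_a(F_1)$-orbit of a matrix is determined by the $F_1$-span of its rows, and $\dim_{F_1}F^b=n_2b$.
So, if $a>n_2b$, appending zero rows identifies the orbits for $(n_2b,b)$ with those for $(a,b)$.
The same holds for columns.
We may thus assume that
\[ a\le n_2b\quad\text{and}\quad b\le n_1a. \]

Fix generators $\theta_i$ of $F_i$ over $\F_p$.
Attach to $x\in X$ three $\F_p$-linear endomorphisms of $V_1\oplus V_2$: the projection onto $V_1$, the map $\theta_1\oplus\theta_2$, and $x$.
Two triples are conjugate exactly when the elements of $X$ are in the same orbit.
So \cite{QS} gives a canonical form, and it suffices to verify the condition of Lemma~\ref{lem:list}.(iii).

If $n_1n_2<15$, then $\Pi$ is polynomial.
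The same is true if $n_1a\le2$ or $n_2b\le2$, because then $a,b\le2$.
In these cases we take $H=1$ and use Lemma~\ref{lem:sample}.

In the remaining case, we claim that there are positive integers $a'\le a$ and $b'\le b$ with
\begin{equation}\label{eq:corner}
3a'\le n_2b',\qquad3b'\le n_1a',\qquad5a'b'\ge ab.
\end{equation}
If $(a,b)$ itself fails, then by symmetry we may assume $3a>n_2b$.
Take $b'=b$ and $a'=\lfloor n_2b/3\rfloor$.
Since $n_2b\ge3$, we have $a'\ge n_2b/5\ge a/5$.
Also $n_1a'\ge n_1n_2b/5\ge3b$.
This proves the claim.

Put $\Delta=n_1n_2ab$ and $\Delta'=n_1n_2a'b'$.
Our first sampler draws uniformly from the $q^{\Delta'}$ matrices supported in the upper left $a'\times b'$ corner.
If two of them satisfy $x'=g_1xg_2$, the same relation holds between their corners, with $g_1$ and $g_2$ replaced by their own corners.
By \eqref{eq:corner}, an orbit therefore contains at most
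\[ q^{n_1a'^2+n_2b'^2}\le q^{2\Delta'/3} \]
of these matrices.
So each orbit has probability at most $q^{-\Delta'/3}\le1/H$, where $H=2^{\lfloor\Delta/15\rfloor}$.

On the other hand, for all positive integers $n$ and $l$,
\[ \binom{n+l}{l}=\sum_j\binom nj\binom lj\le\sum_j\frac{(nl)^j}{j!^2}\le\exp(2\sqrt{nl}). \]
Hence $\Pi^2\le\exp(8\sqrt\Delta)=O(H)$, with an absolute constant.
Lemma~\ref{lem:sample} thus provides the required precomputation and uniform sampler.
\end{proof}

\section{Algorithms}\label{sec:alg}

\begin{alg}[\textbf{ListOrbits}]\leavevmode\\
Input: a bimodule problem $\cB=(\Lambda,B,\partial)$.\\
Output: representatives of the orbits of $\cB$.
\begin{enumerate}[(1)]
\item If $B=0$, output $0$ and stop.
\item Compute a maximal sub-bimodule $B'$ from a composition series of $B/pB$.
\item List the orbits of $\cB/B'$ using Propositions~\ref{prop:simple}, \ref{prop:B} and~\ref{prop:A}.
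\item As soon as an orbit is produced, lift its representative to $x\in B$.
Run \textbf{ListOrbits} on $\cB_x$, and output $x+y$ for each of its outputs $y$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:orbits}
Algorithm \textbf{\textup{ListOrbits}} is correct and has polynomial delay.
\end{thm}
\begin{proof}
The algorithm is a depth first search of the tree of $\cB$ from Section~\ref{sec:linalg}.
It is correct by Lemma~\ref{lem:fibre}.
Every ring and bimodule that it stores at a vertex is a subgroup of the original $\Lambda$ or $B$, so it has a description of polynomial size.
Now apply Lemma~\ref{lem:list}.(i).
\end{proof}

\begin{alg}[\textbf{ListW}]\leavevmode\\
Input: an order $R$, a module $V$ and a prime $p$.\\
Output: representatives of $W_p(R,V)$.
\begin{enumerate}[(1)]
\item Compute $\cO$, $L$, $E$ and $M_0,\dots,M_{c+1}$ as in Section~\ref{sec:split}.
\item Search depth first the tree with levels $\cY_0,\dots,\cY_{c+1}$.
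The children of $y\in\cY_{i-1}$ are found as follows.
\begin{enumerate}[(a)]
\item Choose $x\in\Hom_R(P,M_i)$ whose image lies over $y$.
Let $B'$ be the kernel of $\Hom_R(P,M_i)\to\Hom_R(P,M_{i-1})$.
\item Run \textbf{ListOrbits} on $(\cB_i)_x$, formed with respect to $B'$.
For each output $x'$, let $N$ be the image of $x+x'$.
\item If $i\le c$, replace $N$ by $\rho(N)$, and remove repetitions as in Lemma~\ref{lem:list}.(ii).
\end{enumerate}
\item At each leaf $N$, output $I_N$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:W}
Algorithm \textbf{\textup{ListW}} is correct and has polynomial delay.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:image} and~\ref{lem:fibre} and Theorem~\ref{thm:orbits}, Step (2.b) lists $\cX_i(y)$ with polynomial delay.
For $i=c+1$ this set is $\cY_i(y)$.
For $i\le c$, Lemma~\ref{lem:retract} shows that any $(r+1)t$ of its elements give at least $t$ elements of $\cY_i(y)$, and that $|\cX_i(y)|\le(r+1)|\cY_i(y)|$.
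So Lemma~\ref{lem:list}.(ii) lists $\cY_i(y)$ with polynomial delay.
The sets $\cY_i(y)$ are non-empty, so the leaves are exactly the elements of $\cY_{c+1}$.
We conclude by Lemma~\ref{lem:list}.(i) and Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Part~\textup{(ii)} of the Main Theorem]
The first statement is Theorem~\ref{thm:W}.
For the second, use the same $\cO$ and $L$ for all primes in the given set $\cS$.
List $\prod_{p\in\cS}W_p(R,V)$ by nested calls to \textbf{ListW}, and take intersections as in Proposition~\ref{prop:finite}.
\end{proof}

\section{Prescribing the multiplicator ring}\label{sec:hard}
In this section we prove Theorem~\ref{thm:hard}.
Let $\cO=\Z^n$ and $A=\cO/p\cO=\F_p^n$.
For subspaces $X$ and $Y$ of $A$, let $XY$ be the span of all products.
Let $X^\perp$ be the orthogonal of $X$ for the standard bilinear form, and let $\tilde X$ be the preimage of $X$ in $\cO$.
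The trace dual of a lattice $I$ is denoted by $I^t$.
We have $(\tilde X)^t=p^{-1}\tilde{X^\perp}$ and $II^t=(I:I)^t$; for the latter see \cite[Lem.~2.1]{Mar}.

Call a subspace $C\subseteq A$ \emph{admissible} if
\[ \dim C\ge2,\qquad1\in C^\perp,\qquad\{z\in A:zC\subseteq C\}=\F_p. \]
The last condition implies that no coordinate vanishes on $C$.
For admissible $C$, put
\[ R_C=\Z+p\,\tilde{C^\perp}. \]
This is an order containing $p^2\cO$.
The ideal $p\tilde{C^\perp}$ has residue field $\F_p$, and its square lies in $p^2\cO$.
So it is the only non-invertible maximal ideal.

\begin{prop}\label{prop:factor}
For admissible $C$ we have $|\bar W(R_C)|\ge2$.
The inequality is strict if and only if $C=XY$ for some subspaces $X$ and $Y$ of dimension at least $2$.
\end{prop}
\begin{proof}
Write $R=R_C$.
This order is maximal away from $p$, so we complete everything at $p$ and drop the subscript.
Call a fractional ideal $I$ \emph{normalized} if $I\cO=\cO$.
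Each class has a normalized representative, unique up to $\cO^\times$.
It satisfies $p^2\cO\subseteq I$, hence $p^2I^t\subseteq\cO$.
Let $X_I$ and $Y_I$ be the images of $I$ and $p^2I^t$ in $A$.
Their dimensions depend only on the class.

We have $p^2R^t=\{z\in\tilde C:\Tr(z)\in p^2\Z_p\}$.
Since $1\in C^\perp$, the image of this ideal in $A$ is $C$.
So the pair $(X_I,Y_I)$ is $(\F_p,C)$ for $I=R$, and $(C,\F_p)$ for $I=p^2R^t$.
These are two distinct classes in $\bar W(R)$.

Let $I$ be normalized with $(I:I)=R$.
Then $II^t=R^t$ gives $X_IY_I=C$.
If $\dim X_I=1$, then $X_I$ is spanned by a unit, and we may assume $1\in I$.
Now $I=\Z_p+(I\cap p\cO)$ contains $p^2\cO$, so it is a ring.
Hence $I=(I:I)=R$.
If $\dim Y_I=1$, the same argument applies to $p^2I^t$, which is normalized because no coordinate vanishes on $C$.
It gives $I\simeq R^t$.
So any third class yields a factorization as in the statement.

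Conversely, let $C=XY$ be such a factorization.
From $1\in C^\perp$ we get $X\subseteq Y^\perp$.
Lift a basis of $X$ to $x_1,\dots,x_d\in\cO$, and put
\[ I=\Z_px_1+\dots+\Z_px_d+p\,\tilde{Y^\perp}. \]
Then $I\cO=\cO$ and $I\cap p\cO=p\tilde{Y^\perp}$.
Taking trace duals in the last equality gives $p^2I^t+p\cO=\tilde Y$.
Thus $X_I=X$ and $Y_I=Y$.

Let $z\in(I:I)$.
Then $z\in\cO$, and its image in $A$ stabilizes $X$, hence also $C$.
So $z\in\Z_p+p\cO$.
For $u\in\cO$ with image $\bar u\in A$, we have
\[ puI\subseteq I\iff\bar uX\subseteq Y^\perp\iff\bar u\in C^\perp. \]
Therefore $(I:I)=R$, and $I$ represents a third class.
\end{proof}

Let $\cG$ be a connected simple graph with a vertex set $\Omega$ of size at least $2$.
Call $\cG$ \emph{composite} if there are non-constant maps $\xi$ and $\eta$ on $\Omega$ such that $(\xi,\eta)$ is injective and the ends of every edge agree under $\xi$ or under $\eta$.
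These are the S-composite graphs of \cite{Hel}.

Let $\epsilon_v$, for $v\in\Omega$, be the coordinate forms on $\F_p^\Omega$.
Consider the forms $\pm\epsilon_v$ for all vertices $v$, and $\pm(\epsilon_v-\epsilon_w)$ for all edges $vw$.
Each is listed with both signs, even when $p=2$.
Together they embed $\F_p^\Omega$ in some $A=\F_p^n$.
Let $C_\cG$ be the image.
We index the coordinates of $A$ by these forms $\omega\in C_\cG^*$.

\begin{lemma}\label{lem:code}
The space $C=C_\cG$ is admissible.
It is a product of two subspaces of dimension at least $2$ if and only if $\cG$ is composite.
\end{lemma}
\begin{proof}
The forms sum to zero, so $1\in C^\perp$.
If $zC\subseteq C$, then each $\omega$ is an eigenvector, with eigenvalue $z_\omega$, of the induced endomorphism of $C^*$.
For an edge $vw$, the eigenvectors $\epsilon_v$, $\epsilon_w$ and $\epsilon_v-\epsilon_w$ must have the same eigenvalue.
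Since $\cG$ is connected, $z$ is a scalar.

Suppose that $C=XY$ with both dimensions at least $2$.
The dual of the multiplication map is an injection $C^*\to X^*\otimes Y^*$.
It sends $\omega$ to $\xi_\omega\otimes\eta_\omega$, where $\xi_\omega$ and $\eta_\omega$ are the restrictions of that coordinate to $X$ and $Y$.
For $\omega=\epsilon_v$, let $\xi(v)$ and $\eta(v)$ be the lines that they span.
The map $(\xi,\eta)$ is injective because the $\epsilon_v$ are linearly independent.
For an edge $vw$, the image of $\epsilon_v-\epsilon_w$ has rank one, so $\xi(v)=\xi(w)$ or $\eta(v)=\eta(w)$.
If $\xi$ were constant, all the $\xi_\omega$ would lie on one line.
This is impossible, since they span $X^*$.
The same holds for $\eta$, so $\cG$ is composite.

Conversely, let $\xi$ and $\eta$ be as in the definition.
Let $H_1$ and $H_2$ be the $\F_p$-vector spaces with bases $\xi(\Omega)$ and $\eta(\Omega)$.
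Then $\epsilon_v\mapsto\xi(v)\otimes\eta(v)$ defines an injection $C^*\to H_1\otimes H_2$.
It sends each $\omega$ to a pure tensor $\xi_\omega\otimes\eta_\omega$.
Put
\[ X=\{(\alpha(\xi_\omega))_\omega:\alpha\in H_1^*\},\qquad Y=\{(\beta(\eta_\omega))_\omega:\beta\in H_2^*\}. \]
Their dimensions are $|\xi(\Omega)|\ge2$ and $|\eta(\Omega)|\ge2$.
The product $XY$ is the image of the dual map $H_1^*\otimes H_2^*\to C$, which is surjective.
\end{proof}

The next statement is due to Hellmuth \cite{Hel}.
We give a short independent proof.

\begin{lemma}\label{lem:graph}
Deciding whether a connected graph is composite is $\mathrm{NP}$-hard.
\end{lemma}
\begin{proof}
We reduce from the following $\mathrm{NP}$-complete problem \cite{Sch}: given triples of Boolean variables, is there an assignment that is non-constant on each triple?
Use the labels $0$ and $1$, and labels $x$ and $\bar x$ for each variable $x$.
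Take the disjoint union of the following graphs with labelled vertices:
\begin{enumerate}[(a)]
\item for each label $\ell\ne0$, two edges with labels $(0,\ell)$;
\item for each variable $x$, a $4$-cycle with labels $(0,x,1,\bar x)$, and a path on five vertices with labels $(0,x,1,\bar x,0)$;
\item for each triple $(x,y,z)$, a path on three vertices with labels $(x,\bar y,z)$.
\end{enumerate}
Then join any two vertices with the same label.
The resulting graph $\cG$ is connected.

Given a solution, let $\xi(v)\in\{0,1\}$ be the value of the label of $v$, where $\bar x=1-x$.
By inspection of (a), (b) and (c), the edges on which $\xi$ changes are pairwise disjoint.
Let $\eta$ be the quotient map that identifies the two ends of each such edge.
Then $(\xi,\eta)$ shows that $\cG$ is composite.

Conversely, suppose that $(\xi,\eta)$ is given.
Each edge has exactly one \emph{type}, namely the map under which its ends agree.
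The three edges of a triangle have the same type.
Opposite edges of a $4$-cycle have the same type too.
Indeed, three edges of one type force the fourth, and two consecutive edges of each type would contradict injectivity.
So all edges between vertices with one given label have the same type, and by (a) this type does not depend on the label.
Exchanging $\xi$ and $\eta$ if necessary, we may assume that $\xi$ is a function of the label.

If $\xi$ changed along every edge of a path in (b), its two ends would agree under both $\xi$ and $\eta$.
So some edge of this path has type $\xi$.
The same is then true of the edge with the same labels in the $4$-cycle, and of the opposite edge.
Hence $(\xi(x),\xi(\bar x))$ is $(\xi(0),\xi(1))$ or $(\xi(1),\xi(0))$.
As $\xi$ is not constant, $\xi(0)\ne\xi(1)$, and we obtain an assignment.
If it were constant on a triple, the ends of the corresponding path in (c) would agree under both $\xi$ and $\eta$.
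So it is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Hardness follows from Proposition~\ref{prop:factor} and Lemmas~\ref{lem:code} and~\ref{lem:graph}.
A certificate for $|\bar W(R)|>2$ consists of three inequivalent ideals between $p^2\Z^n$ and $\Z^n$ with multiplicator ring $R$.
It can be checked in polynomial time, since $I$ and $J$ are equivalent if and only if $1\in(I:J)(J:I)$; see \cite[Prop.~4.1]{MarICM}.

Given an algorithm as in the statement, run it on $R_{C_\cG}$ for the time that it needs when $|\bar W(R)|=2$, or for twice that time if the bound is on the expectation.
Answer that $\cG$ is not composite exactly when it halts with two classes.
In the deterministic case this gives $\mathrm{P}=\mathrm{NP}$.
In the Las Vegas case it gives $\mathrm{coNP}\subseteq\mathrm{RP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\begin{remark}
The hardness also holds for orders in number fields, given with their maximal order.
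The proof uses only that $\cO_p\simeq\Z_p^n$.
Repeating a pair of coordinates $\pm\omega$, we can arrange that $n=2^m$.
Then take $K=\Q(\sqrt{\ell_1},\dots,\sqrt{\ell_m})$, where the $\ell_i$ are the first $m$ primes congruent to $1$ modulo $8p$.
Its maximal order is $\bigotimes_i\Z[(1+\sqrt{\ell_i})/2]$, and $p$ splits completely in it.
\end{remark}

\section{Running time and comparison with previous algorithms}\label{sec:comp}
The algorithms for $W(R)$ in \cite{DTZ,MarICM,Mar} contain an enumeration of submodules or subspaces, followed by the removal of equivalent ones.
Its exponential cost is discussed in \cite[Sec.~9]{Mar}.
The algorithm of \cite{MarMod} treats lattices of any rank over commutative orders, also by such an enumeration.
Explicit classifications or counts are known for special families, such as orders of Cohen--Macaulay type at most $2$ \cite{MarType} and cubic orders \cite{CHL}.
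We know of no earlier algorithm with polynomial delay, even for fractional ideals in number fields.
The running time of \textbf{ListW} is linear in the number of classes, up to a factor polynomial in the size of the input.
Apart from this factor, it is optimal.

The primes cannot be omitted from the input unless integers can be factored quickly.
If $m$ is a product of two distinct primes and $R=\Z+m\Z^2$, then $W(R)$ has four elements, and their multiplicator rings reveal the factors of $m$.

Our result has the following limitations.
We work over $\Z$, as does the running time analysis in \cite{Mar}, whereas \eqref{eq:old} holds over any Dedekind domain.
The algorithm is randomized, and its memory can grow in proportion to the output.
We do not know whether these two features can be avoided.
The constants in Proposition~\ref{prop:A} are large, and we make no claim about performance in practice.

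\section{Examples and applications}\label{sec:ex}
\begin{example}
Let $K$ be a number field of degree $n$ in which $p$ is inert, and let $R=\Z+p\cO$.
This belongs to the family for which \cite[Ex.~10.2]{Mar} reports no gain over earlier methods.
The set $W(R)$ consists of the orbits of $\F_{p^n}^\times$ on the non-zero $\F_p$-subspaces of $\F_{p^n}$.
The algorithm based on \eqref{eq:old} visits $(p^n-1)/(p-1)$ subspaces for each element of $\bar W(R)$.
Ours spends time polynomial in $\log p$ and the size of $\cO$ on each element of $W(R)$.
For $n=4$ there are $p+4$ classes and more than $p^4$ subspaces.
\end{example}

\subsection*{Integral representations}
For a finite group $\Gamma$, the order $\Z[\Gamma]$ is maximal at the primes that do not divide $|\Gamma|$.
The remaining primes can be found by trial division, so no additional input is needed.

\begin{cor}
Given the multiplication table of a finite group $\Gamma$ and a rational representation $V$, the genera of $\Z[\Gamma]$-lattices in $V$ can be listed with polynomial delay.
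\end{cor}

\subsection*{Modules over finite rings}
Theorem~\ref{thm:orbits} also applies to problems that do not come from orders.

\begin{cor}
The following sets can be listed with polynomial delay, where $d$ and $m$ are given in unary:
\begin{enumerate}[(i)]
\item the classes of $m$-tuples of $d\times d$ matrices over a given finite field, under simultaneous conjugation;
\item the isomorphism classes of modules generated by $d$ elements over a given ring $\Lambda$ whose order is a power of a given prime $p$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is the bimodule problem $(\Mat_d(\F_q),\Mat_d(\F_q)^m,0)$.
For (ii), let $r=d\log_p|\Lambda|$.
The modules in question are the cokernels of the maps $\Lambda^r\to\Lambda^d$.
Applying the argument of Lemma~\ref{lem:image} twice, we see that two cokernels are isomorphic exactly when the maps lie in the same orbit of $\Aut(\Lambda^d)\times\Aut(\Lambda^r)$.
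This is again a bimodule problem.
\end{proof}

\end{document}
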